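\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\title[A short construction of quantized blow-up]{A short backward construction of quantized blow-up for energy-critical corotational wave maps}
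\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider 1-corotational wave maps from $\bR^{1+2}$ into the 2-sphere. In \cite{J}, Jeong proved for each integer $\ell\ge2$ that smooth data near the harmonic map can blow up at the rate $(T-t)^\ell|\log(T-t)|^{-\ell/(\ell-1)}$. We give a short, self-contained proof of this theorem that starts from the singularity. Smoothness across the light cone reduces to one scalar nonlocal equation for the scale, which is solved by contraction. This leads to an approximate solution of infinite order. After division by the zero mode, the remainder is controlled by the basic energy identity. No modulation system, coercivity estimate, repulsivity or topological argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wave map problem}
A map $\Phi:\bR^{1+2}\to\mathbb S^2\subset\bR^3$ is a wave map if
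\[
\partial_{tt}\Phi-\Delta\Phi=(|\nabla\Phi|^2-|\partial_t\Phi|^2)\Phi .
\]
Dilations of space-time preserve both this equation and its conserved energy. A solution may therefore concentrate a fixed amount of energy at a point, and the question is how fast it can do so.

\subsection{Corotational symmetry}
For maps $\Phi=(\sin u\cos\theta,\sin u\sin\theta,\cos u)$ with $u=u(t,r)$, the equation becomes
\begin{equation}\label{WM}
\cN(u):=u_{tt}-u_{rr}-\frac{u_r}{r}+\frac{\sin 2u}{2r^2}=0 .
\end{equation}
We call $u$ smooth if $u/r$ is a smooth function of $(t,r^2)$. In that case $\Phi$ is smooth. The energy on an interval and the energy norm are
\[
E(u;a,b)=\pi\int_a^b\Big(u_t^2+u_r^2+\frac{\sin^2u}{r^2}\Big)r\,dr,\qquad
\|(u,\dot u)\|_{\cH}^2=\int_{\bR^2}u_r^2+\frac{u^2}{r^2}+\dot u^2 .
\]

\subsection{Harmonic map}
The static solutions joining $0$ to $\pi$ are $Q_\lambda(r)=Q(r/\lambda)$, where $Q(r)=2\arctan r$. Struwe \cite{St} showed that any singularity of \eqref{WM} concentrates a harmonic map. Soliton resolution is now known as well \cite{DKMM,JL}. These results leave the speed of concentration undetermined.

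\subsection{Blow-up near $Q$}
Forward constructions follow a set of initial data up to the singular time. For wave maps they begin with Rodnianski--Sterbenz \cite{RSt} and Rapha\"el--Rodnianski \cite{RR}. The stable regime of \cite{RR} has the rate $2e^{-1}(T-t)e^{-\sqrt{|\log(T-t)|}}$, where the constant is due to Kim \cite{K}. Adapting the work of Rapha\"el--Schweyer \cite{RSc} on the heat flow, Jeong \cite{J} found a discrete sequence of further rates for smooth data. Quantized rates have since been obtained for other dispersive models \cite{JK,JXYZ,TK}.

Backward constructions prescribe the behavior at the singular time. Krieger--Schlag--Tataru \cite{KST} obtained a continuum of rates in this way, with limited regularity on the light cone. Jendrej--Lawrie--Rodriguez \cite{JLR} constructed finite-energy solutions with prescribed radiation. Smooth solutions have recently been built backward by Kadar \cite{Ka}, for the focusing critical wave equation, and by Colbrook \cite{C}, for wave maps into a large class of targets at the scale $e^{-1/(T-t)}$. These results do not cover smooth solutions with Jeong's rates, for which \cite{J} is the only proof known to us.

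\subsection{Main theorem}
We give a new proof of the main result of \cite{J}.

\begin{theorem}[Quantized blow-up, {\cite[Theorem 1.2]{J}}]\label{main}
Let $\ell\ge2$ be an integer and let $\varepsilon_0>0$. There are smooth data with $\|(u_0-Q,\dot u_0)\|_{\cH}<\varepsilon_0$ whose solution $u$ of \eqref{WM} blows up at a time $0<T<\infty$ in the following way. For some $(u^*,\dot u^*)\in\cH$ and $c>0$,
\begin{equation}\label{conv}
\big\|\big(u(t)-Q_{\lambda(t)}-u^*,\ \partial_tu(t)-\dot u^*\big)\big\|_{\cH}\to0\quad\text{as }t\to T,
\end{equation}
where
\begin{equation}\label{rate}
\lambda(t)=c\,(1+o(1))\frac{(T-t)^\ell}{|\log(T-t)|^{\ell/(\ell-1)}} .
\end{equation}
\end{theorem}

\begin{remark}[Comparison of the proofs]
The proof in \cite{J} uses at least $\ell+1$ modulation parameters, coercivity estimates for a hierarchy of adapted energies, a corrected monotonicity formula at the top order, and Brouwer's theorem. It also distinguishes even and odd $\ell$. None of this occurs below. On the other hand, remarks in \cite{J} describe the codimension of the data and the higher regularity of $u^*$. These statements are not part of the theorem, and we do not address them.
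\end{remark}

\begin{remark}[Results used without proof]\label{tools}
We use only the following textbook facts.
\begin{itemize}
\item For linear waves: the local energy inequality and the formulas of Duhamel and Poisson \cite[\S2.4]{E}.
\item For $\Box v=\mathcal F(t,x,v)$, with $\mathcal F$ smooth and $\mathcal F(t,x,0)$ compactly supported in $x$: data in $C_c^\infty$ have a unique smooth solution, which propagates at speed at most one and persists while it is bounded \cite[Chapter VI]{H}.
\item Moser's composition estimate in $H^k\cap L^\infty$, interpolation between $C^k$ norms, and Whitney's theorem that a smooth radial function is smooth in $|x|^2$.
\end{itemize}
\end{remark}

\subsection{Notation}
From now on the singularity is at $t=0$, and $t>0$ is the time remaining before it. We set
\[
L=-\log t,\qquad z=r^2,\qquad n=\ell-2,\qquad \alpha=\frac{\ell}{\ell-1}\in(1,2],\qquad\delta=\frac1{30}.
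\]
We fix a smooth $\chi:\bR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[\frac32,\infty)$. A bound by $t^{a-}$ means a bound by $C_\epsilon t^{a-\epsilon}$ for every $\epsilon>0$. Functions of $z$ are also regarded as radial functions of $x\in\bR^4$, with $z=|x|^2$. Thus
\[
\Box=\partial_t^2-\Delta_{\bR^4}=\partial_t^2-4z\partial_z^2-8\partial_z .
\]

\subsection{Strategy of the proof}
We let the scale depend on the radius and write $u=\pi-2\arctan(f/r)$. This variable was used in the numerical studies of Linhart and Sadun \cite{Li,LS}. The harmonic maps become the constants, and we look for $f\approx\lambda(t)+z\psi$. Away from the bubble, the equation for $f$ is approximately
\[
\Box\psi=-\frac{\lambda''}{z+\lambda^2}.
\]
We take the solution that vanishes for large $t$ and add a polynomial free wave. Smoothness across $r=t$ is then automatic. What remains is an error near the bubble, which can be removed if its average vanishes. For $\lambda''=t^nG(L)$, Poisson's formula turns this condition into a scalar equation with leading part
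\[
(\ell-1)L\,G(L)=\int_L^\infty G .
\]
The solution $G=L^{-\alpha}$ gives \eqref{rate}. Each repetition of the same step gains a factor $t^\delta$, so we obtain an approximate solution with error $O(t^\infty)$.

With such an error, any estimate for the remainder that loses only powers of $t$ is sufficient. We divide the remainder by the positive zero mode of the linearized operator. This removes the potential of size $\lambda^{-2}$, and the usual energy identity then has growth rate $O(1/t)$.

Several of these ideas have earlier sources. Alternating inner and outer corrections, and then solving from the singular time, is the scheme of \cite{KST}. Closest in outline is \cite{C}, where a smooth approximation of infinite order on $r<2t$ is corrected and then extended from the base of the cone. The remainder estimates in both papers involve spectral decompositions. Nonlocal equations for the scale appear in the work of D\'avila--del Pino--Wei \cite{DPW} and Pillai \cite{P}, and we borrow from \cite{DPW} the idea of discarding the part of the kernel nearest the diagonal. Division by a positive zero mode is Jacobi's classical substitution, a form of the factorization used in \cite{RSt,RR}. The final compactness argument is of the kind introduced by Merle \cite{M}.

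\subsection*{Organization of the paper}
The approximate solution is built in Section 2. Section 3 corrects it to an exact solution inside the light cone. Section 4 treats the exterior of the cone and proves Theorem \ref{main}. The appendix proves one calculus lemma.

\section{Construction of the approximate solution}

\subsection{The equation for the local scale}
Let $u=\pi-2\arctan(f/r)$ with $f=f(t,z)$, and put $D=z+f^2$. Then
\begin{equation}\label{trig}
\sin u=\frac{2rf}{D},\qquad 1+\cos u=\frac{2f^2}{D},\qquad u_t=-\frac{2rf_t}{D},\qquad u_r-\frac{\sin u}{r}=-\frac{4zf_z}{D}.
\end{equation}
Since $\cN(u)=u_{tt}-(\partial_r+\frac{1+\cos u}{r})(u_r-\frac{\sin u}{r})$, we obtain $\cN(u)=-\frac{2r}{D}F(f)$, where
\begin{equation}\label{F}
F(f)=f_{tt}-4zf_{zz}-\frac AD,\qquad A=8f^2f_z+2ff_t^2-8zff_z^2 .
\end{equation}

\subsection{Dynamical law of $\lambda$}
We first solve the scalar equation that will appear in Proposition \ref{linear}. For functions of $L$, define
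\[
I_jG(L)=\int_0^\infty e^{-js}G(L+s)\,ds,\qquad
KG(L)=\int_{\eta}^\infty\frac{G(L-s)-G(L)}{e^s-1}\,ds,
\]
where $\eta=e^{-L/10}=t^{3\delta}$. Then
\begin{equation}\label{comm}
(I_jG)'=jI_jG-G,\qquad (KG)'=KG'+\frac{\eta}{10(e^\eta-1)}\big(G(L-\eta)-G(L)\big).
\end{equation}

Given $\sigma\ge0$, write $\sigma=m+\kappa$ with $m$ an integer and $0\le\kappa<1$. Let $\cG^\sigma$ be the set of functions $\mu(t)$ such that $\mu(0+)=\mu'(0+)=0$ and $\mu''=t^mG(L)$, where $G$ is smooth, vanishes for $L\le1$, and satisfies $|G^{(k)}|\lesssim_ke^{-\kappa L}L^{-\alpha}$ for all $k\ge0$. For such $\mu$ we have
\[
\mu'=t^{m+1}I_{m+1}G,\qquad \mu=t^{m+2}I_{m+2}I_{m+1}G .
\]
Given a positive function $\lambda(t)$, set
\begin{equation}\label{M}
\cM_\sigma\mu=t^m\Big[\Big(\log\frac{2t}{\lambda}-\frac12\Big)G+KG-\sum_{j=0}^mI_jG\Big].
\end{equation}

\begin{lemma}[The law and its linearization]\label{law}
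\textup{(i)} There is a positive $\lambda\in\cG^n$ such that, for small $t$,
\begin{equation}\label{lam}
\cM_n\lambda=\frac{\lambda'^2}{2\lambda},\qquad
\lambda=\frac{t^\ell L^{-\alpha}}{\ell(\ell-1)}\big(1+O(L^{-1/2})\big),\qquad|\lambda^{(k)}|\lesssim_kt^{-k}\lambda .
\end{equation}
\textup{(ii)} Fix this $\lambda$ and let $\sigma'>\sigma\ge0$. Suppose that $p_0$, $p_1$ and $t^{-\sigma'}q$ are bounded near $t=0$, together with all their $t\partial_t$ derivatives. Then some $\mu\in\cG^\sigma$ satisfies, for small $t$,
\[
\cM_\sigma\mu=p_0t^{-2}\mu+p_1t^{-1}\mu'+q .
\]
\end{lemma}

\begin{proof}
Both equations have the form $(\ell-1)LG=I_0G-KG+\cR(G)$, with
\[
\cR(G)=\Big(\frac12+\log\frac{\lambda}{2t^{\ell}}\Big)G+\sum_{j=1}^mI_jG+
\begin{cases}
\dfrac{(I_{\ell-1}G)^2}{2I_\ell I_{\ell-1}G}&\text{in (i)},\\[8pt]
p_0I_{m+2}I_{m+1}G+p_1I_{m+1}G+t^{-m}q&\text{in (ii)}.
\end{cases}
\]
In (i) we have $m=n$ and $\kappa=0$, and $t^{-\ell}\lambda$ stands for $I_\ell I_{\ell-1}G$.

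Let $G_0=(1-\chi(L))L^{-\alpha}$ in (i) and $G_0=0$ in (ii). Since $\alpha-1=\frac1{\ell-1}$, we have $I_0G_0=(\ell-1)LG_0$ for $L\ge2$. Hence $G=G_0+Y$ solves the equation for large $L$ if $Y$ is a fixed point of
\[
\cT Y=\frac{1-\chi(L-L_0)}{(\ell-1)L}\big[I_0Y-KY-KG_0+\cR(G_0+Y)\big].
\]
We work in the unit ball of the space of continuous $Y$ vanishing for $L\le L_0$, with norm
\[
\|Y\|=\sup|Y|/\omega,\qquad\omega=e^{-\kappa L}L^{-\alpha-1/2}.
\]

\textbf{Step 1:} \emph{Contraction.} In this step $L\ge L_0$, and constants do not depend on the large number $L_0$. Since $(\ell-1)(\alpha-\frac12)=\frac{\ell+1}2\ge\frac32$,
\[
|I_0Y|\le\frac{L\omega}{\alpha-1/2}\|Y\|\le\frac23(\ell-1)L\omega\|Y\| .
\]
For $L-s\ge1$ we have $\omega(L-s)\le e^{\kappa s}(1+s)^3\omega(L)$. As $\kappa<1$, this gives
\[
|KY|\le(2\log(1/\eta)+C)\,\omega\|Y\|=(L/5+C)\,\omega\|Y\| .
\]
For $j\ge1$ we have $|I_jY|\le\omega\|Y\|$. In case (i), the functions $G$, $I_{\ell-1}G$ and $I_\ell I_{\ell-1}G$ are all comparable to $L^{-\alpha}$. In both cases, therefore,
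\[
|\cR(G_0+Y)-\cR(G_0+\tilde Y)|\lesssim(\log L)\,\omega\|Y-\tilde Y\| .
\]
So $\cT$ has Lipschitz constant at most $\frac23+\frac15+o(1)<\frac9{10}$ as $L_0\to\infty$.

In (i), $|G_0(L-s)-G_0(L)|\lesssim s(1+s)^3L^{-\alpha-1}$, and hence $|KG_0|+|\cR(G_0)|\lesssim L^{-\alpha}\log L$. In (ii), $|\cR(0)|\lesssim\omega$. In both cases $\|\cT0\|\to0$ as $L_0\to\infty$. For large $L_0$, the iterates $\cT^i0$ thus stay in the unit ball and converge to a fixed point.

\textbf{Step 2:} \emph{Derivatives.} Let $Y$ be a smooth element of the unit ball with $\|Y^{(j)}\|\le B$ for $j<k$. Differentiate $\cT Y$ $k$ times using \eqref{comm}. The only terms of the bracket that contain $Y^{(k)}$ are
\[
-KY^{(k)}+\Big(\frac12+\log\frac{\lambda}{2t^\ell}\Big)Y^{(k)},
\]
and all other terms are $O_{k,B}(L\omega)$. With $L_0$ independent of $k$, we get
\[
\|(\cT Y)^{(k)}\|\le\tfrac12\|Y^{(k)}\|+C(k,B).
\]
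By induction on $k$, each derivative of the iterates is bounded in norm. The fixed point is therefore smooth, and $|Y^{(k)}|\lesssim_k\omega$.

In (i), we have $G\ge0$ and $G=L^{-\alpha}(1+O(L^{-1/2}))$. Integrating twice gives the remaining claims.
\end{proof}

\begin{remark}
The following formal check of the constants is not used in the proof. Take $\ell=1$, $m=-1$ and $\lambda=te^{-\varphi(L)}$. The equation in \eqref{lam} then reads $(\varphi+\log2-1)\varphi'=\frac12+O(L^{-1})$. This gives $\lambda\sim2e^{-1}te^{-\sqrt L}$, which is the sharp stable rate of \cite{K}.
\end{remark}

\subsection{Admissible functions}
From here on $\lambda$ is the function in Lemma \ref{law}(i). We put
\[
R=z+\lambda^2,\qquad\Omega=\{(t,z):t>0,\ 0\le z<4t^2\}.
\]

\begin{definition}[Admissible functions]
We write $h\in\cS^\sigma$, and call $h$ admissible of degree $\sigma$, if $h$ is smooth on $\Omega\cap\{t<t_0\}$ for some $t_0>0$ and satisfies there
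\begin{equation}\label{adm}
|\partial_t^j\partial_z^kh|\lesssim_{j,k}t^{\sigma-j-}R^{-k}\qquad(j,k\ge0).
\end{equation}
The elements independent of $z$ form $\cS_0^\sigma$. The space of corrections is $\cW^\sigma=\cS_0^{\sigma+2}+z\cS^\sigma$.
\end{definition}

Degrees add under multiplication, and $\partial_t$ lowers the degree by one. The operator $R\partial_z$ and restriction to $z=t^2$ preserve it. We have
\[
\lambda^{\pm1}\in\cS_0^{\pm\ell},\qquad z\in\cS^2,\qquad z/R,\ \lambda^2/R\in\cS^0,\qquad(1+\cS^a)^{-1}\subset1+\cS^a\quad(a>0).
\]
If $\mu\in\cG^\sigma$, then $\mu\in\cS_0^{\sigma+2}$, and $\cM_\sigma\mu\in\cS_0^\sigma$ by \eqref{comm}. Finally,
\begin{equation}\label{sR}
sz+\lambda^2\ge sR\qquad(0\le s\le1),
\end{equation}
so $\int_0^zh=z\int_0^1h(t,sz)\,ds$ belongs to $z\cS^\sigma$ whenever $h\in\cS^\sigma$.

The next lemma is proved in Appendix \ref{app}. By part (i), the degree of an admissible function can be read off from its size alone.

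\begin{lemma}[Calculus of admissible functions]\label{calc}\leavevmode
\begin{enumerate}
\item[(i)] If $h$ is admissible of some degree and $h=O(t^{\sigma-})$, then $h\in\cS^\sigma$.
\item[(ii)] If $a(t)$ is smooth and $a^{(j)}=O(t^{\sigma-j-})$ for all large $j$, then $a\in\bR[t]+\cS_0^\sigma$.
\item[(iii)] If $w_k\in\cW^{\sigma_k}$ and $\sigma_k\uparrow\infty$, there is $w$ with $w-\sum_{j<k}w_j\in\cW^{\sigma_k}$ for every $k$.
\end{enumerate}
\end{lemma}

\subsection{The linearized dynamics}
The principal part of $F$ near $f=\lambda$ is
\[
\cP=\partial_t^2-\Delta_\lambda,\qquad
\Delta_\lambda=4z\partial_z^2+\frac{8\lambda^2}{R}\partial_z=\frac{4R^2}{z}\,\partial_z\,\frac{z^2}{R^2}\,\partial_z .
\]
It maps $\cW^\sigma$ into $\cS^\sigma$. For $w=\mu(t)+z\psi$ we have
\begin{equation}\label{Pid}
\cP w=\mu''+z\Box\psi-\frac{8\lambda^2}{R}w_z .
\end{equation}
Define the averages
\[
\Pi h(t,z)=\frac{R^2}{z^2}\int_0^z\frac{2\lambda^2\zeta}{(\zeta+\lambda^2)^3}h(t,\zeta)\,d\zeta,\qquad\av h(t)=\Pi h(t,t^2).
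\]
The weight is the derivative of $\zeta^2/(\zeta+\lambda^2)^2$, so $\Pi1=1$. If $|b(y)|\lesssim\log(2+y)$, then $\lambda\lesssim t^2$ gives
\begin{equation}\label{avg}
\av{b(z/\lambda^2)}=\int_0^\infty\frac{2y\,b(y)}{(1+y)^3}\,dy+O(t^{2-}),\qquad\av z=O(t^{4-}).
\end{equation}

We first show that an error located near the bubble can be replaced by its average.

\begin{lemma}[Inner correction]\label{inner}
If $h\in\cS^\sigma$, then $\av h\in\cS_0^\sigma$, and there is $w\in z\cS^\sigma$ with
\[
\cP w+\frac{\lambda^2}{R}h\in\frac{\lambda^2}{R}\av h+\cS^{\sigma+2}.
\]
\end{lemma}

\begin{proof}
Write $\Pi h=R^2\int_0^12\lambda^2s(sz+\lambda^2)^{-3}h(t,sz)\,ds$. Each $\partial_t$ costs a factor $t^{-1}$ in this formula, and by \eqref{sR} each $\partial_z$ costs $R^{-1}$. Since $\Pi1=1$, it follows that $\Pi$ preserves $\cS^\sigma$.

Let $h_1=h-\av h$ and $w=\frac18\int_0^z\Pi h_1\in z\cS^\sigma$. Then $\Delta_\lambda w=\frac{\lambda^2}Rh_1$. As $\av{h_1}=0$, the integral defining $\Pi h_1$ may be started at $t^2$ instead of $0$. For $z\ge\lambda^2$ this gives $|\Pi h_1|\lesssim t^{\sigma-}\lambda^2/R$, and for $z\le\lambda^2$ the same bound is trivial. Hence $|w|\lesssim\lambda^2t^{\sigma-}$. By Lemma \ref{calc}(i), $w\in\cS^{\sigma+4}$, so $w_{tt}\in\cS^{\sigma+2}$.
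\end{proof}

The next lemma is the source of smoothness across the light cone $z=t^2$.

\begin{lemma}[Outer correction]\label{outer}
Let $\sigma\ge0$. Suppose that $h$ satisfies \eqref{adm} on all of $\Omega$ and vanishes for $t\ge1$. Let $\psi^0$ be the solution of $\Box\psi^0=h/R$ on $\Omega$ that vanishes for $t\ge1$. Then $\psi^0(\cdot,0)\in\bR[t]+\cS_0^\sigma$. Moreover, if $a\in\cS_0^\sigma$ differs from $\psi^0(\cdot,0)$ by a polynomial, there is $\psi\in\cS^\sigma$ with
\[
\Box\psi=h/R,\qquad\psi(\cdot,0)=a .
\]
\end{lemma}

\begin{proof}
The light cone that opens toward increasing $t$ from a point of $\Omega$ stays in $\Omega$. So $\psi^0$ is well defined and smooth. Put $\psi_j=\partial_t^j\psi^0$ and $h_j=\partial_t^j(h/R)=O(t^{\sigma-j-}/R)$. Integrating $\Delta\psi_j=\psi_{j+2}-h_j$ from the axis gives
\begin{equation}\label{rad}
\partial_z\psi_j=\frac14\int_0^1s\,(\psi_{j+2}-h_j)(t,sz)\,ds .
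\end{equation}

\textbf{Step 1:} \emph{Large $j$.} All $L^2$ norms are taken over $\{|x|<2t\}\subset\bR^4$. Since $\|1/R\|_{L^2}=O(t^{0-})$, the energy inequality gives
\[
\|\psi_{j+1}(t)\|_{L^2}\le\int_t^1\|h_j(\tau)\|_{L^2}\,d\tau\lesssim t^{\sigma-j+1-}\qquad(j\ge\sigma+1).
\]
Let $j\ge\sigma+2$. By Cauchy--Schwarz in \eqref{rad},
\[
|\partial_z\psi_j|\lesssim z^{-1}\|\psi_{j+2}-h_j\|_{L^2}\lesssim t^{\sigma-j-}/z .
\]
The $L^2$ bound also provides a point $z\in[t^2,2t^2]$ at which $|\psi_j|\lesssim t^{\sigma-j-}$. Hence $|\psi_j|\lesssim t^{\sigma-j-}\log(8t^2/z)$. Inserting this bound for $\psi_{j+2}$ into \eqref{rad}, we get
\[
|\partial_z\psi_j|\lesssim t^{\sigma-j-}\big(t^{-2}\log(8t^2/z)+R^{-1}\big).
\]
Integrating in $z$ once more,
\begin{equation}\label{sup}
|\psi_j|\lesssim t^{\sigma-j-}.
\end{equation}
The first claim now follows from Lemma \ref{calc}(ii).

\textbf{Step 2:} \emph{All derivatives.} Let $p$ be the polynomial $a-\psi^0(\cdot,0)$, and set
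\[
\psi=\psi^0+\sum_{k\ge0}\frac{z^kp^{(2k)}(t)}{4^kk!\,(k+1)!}.
\]
The sum is a polynomial free wave. From now on $\psi_j$ denotes $\partial_t^j\psi$. Then \eqref{rad} still holds for all $j$, and \eqref{sup} holds for large $j$.

Note that $t^{-2}\lesssim R^{-1}$ on $\Omega\cap\{t\le1\}$. If \eqref{sup} holds for $j+2$, then \eqref{rad} and \eqref{sR} give $|\partial_z\psi_j|\lesssim t^{\sigma-j-}/R$. Since $\psi_j(\cdot,0)=a^{(j)}$, we obtain \eqref{sup} for $j$, and so for all $j\ge0$. Finally, apply $\partial_z^k$ to \eqref{rad}. By induction on $k$,
\[
|\partial_z^{k+1}\psi_j|\lesssim t^{\sigma-j-}\int_0^1\frac{s^{k+1}\,ds}{(sz+\lambda^2)^{k+1}}\le t^{\sigma-j-}R^{-k-1}.\qedhere
\]
\end{proof}

When $h$ depends only on $t$, the trace on the axis can be computed.

\begin{lemma}[Trace on the axis]\label{axis}
Let $\mu\in\cG^\sigma$ and $g=\mu''$. For $h=-g$, the function $\psi^0$ of Lemma \ref{outer} satisfies
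\[
-2\psi^0(\cdot,0)\in\cM_\sigma\mu+\tfrac12g+\bR[t]+\cS_0^{\sigma+3\delta}.
\]
\end{lemma}

\begin{proof}
Consider the free wave on $\bR^{1+4}$ with data $(0,(r^2+c^2)^{-1})$, where $c>0$. By Poisson's formula, its value at time $s$ and $x=0$ is
\[
\frac1{2s}\partial_s\int_0^s\frac{r^3\,dr}{(r^2+c^2)\sqrt{s^2-r^2}}
=\frac1{2s}\partial_s\Big(s-\frac{c^2\arsinh(s/c)}{\sqrt{s^2+c^2}}\Big)=\frac12\partial_s\big[\Gamma(s/c)\big],
\]
where $\Gamma(y)=y(1+y^2)^{-1/2}\arsinh y$. Duhamel's formula then gives
\[
-2\psi^0(t,0)=\int_0^\infty\partial_s\Big[g(\tau)\Gamma\Big(\frac s{\lambda(\tau)}\Big)\Big]_{\tau=t+s}ds
=-\frac d{dt}\int_0^\infty g(t+s)\,\Gamma\Big(\frac s{\lambda(t+s)}\Big)ds .
\]
For the last equality, the total $s$-derivative integrates to zero because $\Gamma(0)=0$ and $g(\tau)=0$ for $\tau\ge1$.

Write $\Gamma(y)=\log(2y)+\Gamma_1(y)$. Then $|(y\partial_y)^j\Gamma_1|\lesssim_jy^{-1/2}$ on $(0,\infty)$. Replace $\Gamma$ by $\Gamma_1$ in the last integral. Since $\lambda(\tau)\lesssim\tau^2$, its $j$-th derivative is bounded, for large $j$, by
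\[
\int_0^\infty(t+s)^{\sigma+1-j-}s^{-1/2}\,ds\lesssim t^{\sigma+3/2-j-}.
\]
By Lemma \ref{calc}(ii), $\Gamma_1$ contributes an element of $\bR[t]+\cS_0^{\sigma+1/2}$ to $-2\psi^0(\cdot,0)$. The logarithm contributes
\[
g\log\frac2\lambda-\int_0^\infty g'(t+s)\log s\,ds
=g\log\frac{2t}\lambda+\lim_{\epsilon\to0}\Big(g(t)\log\epsilon+\int_{te^\epsilon}^\infty\frac{g(\tau)}{\tau-t}\,d\tau\Big).
\]
Now use
\[
\frac1{\tau-t}=\frac{(t/\tau)^{m+1}}{\tau-t}+\sum_{j=0}^m\frac{t^j}{\tau^{j+1}},\qquad
\log\epsilon=-\int_\epsilon^\infty\frac{ds}{e^s-1}+o(1).
\]
Recall that $g=t^mG(L)$ with $G$ integrable. Hence $t^j\int_t^\infty g\,\tau^{-j-1}d\tau$ equals $-t^mI_{m-j}G$ plus a constant multiple of $t^j$. With $\tau=te^s$, the limit above is therefore a polynomial plus
\[
t^m\Big[\int_0^\infty\frac{G(L-s)-G(L)}{e^s-1}\,ds-\sum_{j=0}^mI_jG\Big].
\]
The part $s>\eta$ of this integral is $KG$. The part $s<\eta$ equals
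\[
-\eta\int_0^1\!\!\int_0^1\frac{\eta s}{e^{\eta s}-1}\,G'(L-\theta\eta s)\,d\theta\,ds,
\]
which belongs to $\cS_0^{\kappa+3\delta}$. Comparison with \eqref{M} completes the proof.
\end{proof}

\begin{proposition}[Approximate inversion of $\cP$]\label{linear}
Let $\sigma\ge0$.
\begin{enumerate}
\item[(i)] For $\mu\in\cG^\sigma$, there is $w\in\mu+z\cS^\sigma$ with $\cP w\in\frac{4\lambda^2}{R}\cM_\sigma\mu+\cS^{\sigma+3\delta}$.
\item[(ii)] For $h\in\cS^\sigma$, there are $w\in z\cS^\sigma$ and $q\in\cS_0^\sigma$ with $\cP w\in h+\frac{\lambda^2}{R}q+\cS^{\sigma+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $g=\mu''$. Lemmas \ref{outer} and \ref{axis} give $\psi\in\cS^\sigma$ with
\[
\Box\psi=-g/R,\qquad-2\psi(\cdot,0)\in\cM_\sigma\mu+\tfrac12g+\cS_0^{\sigma+3\delta}.
\]
For $w=\mu+z\psi$, identity \eqref{Pid} reads $\cP w=\frac{\lambda^2}{R}(g-8w_z)$. Since $4w_{zz}=\Delta\psi=g/R+\psi_{tt}$,
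\[
w_z=\psi(t,0)+\tfrac14g\log(1+z/\lambda^2)+O(t^{\sigma-2-}z).
\]
For $b(y)=\log(1+y)$, the integral in \eqref{avg} equals $\frac32$. Therefore
\[
\av{g-8w_z}=-8\psi(t,0)-2g+O(t^{\sigma+2-})=4\cM_\sigma\mu+O(t^{\sigma+3\delta-}).
\]
Add to $w$ the correction of Lemma \ref{inner} for $g-8w_z$, and apply Lemma \ref{calc}(i).

(ii) Cut $h$ off to small $t$, and take $\psi\in\cS^\sigma$ with $\Box\psi=h/R$ from Lemma \ref{outer}. For $w=z\psi$, identity \eqref{Pid} reads $\cP w=h-\frac{\lambda^2}{R}(h+8w_z)$. Add the correction of Lemma \ref{inner} for $-h-8w_z$.
\end{proof}

\subsection{Approximate blow-up profile}

\begin{proposition}[Approximate solution of infinite order]\label{profile}
There is $f\in\cW^n$ such that $F(f)\in\cS^\sigma$ for every $\sigma$, and
\begin{equation}\label{sharp}
f(\cdot,0)\in\lambda+\cS_0^{\ell+2\delta},\qquad|f_z|\lesssim\frac{\lambda}{t^2}\Big(\frac R{\lambda^2}\Big)^{1/4}.
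\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{First approximation.} By Proposition \ref{linear}(i) and \eqref{lam}, there is $f_0\in\lambda+z\cS^n$ with
\begin{equation}\label{Pf0}
\cP f_0\in2\lambda\lambda'^2/R+\cS^{n+3\delta}.
\end{equation}
Thus $\Delta_\lambda f_0=\lambda''-2\lambda\lambda'^2/R+O(t^{n+3\delta-}+t^{n-2-}z)$. Integrating from the axis, we find
\begin{equation}\label{f0z}
\partial_zf_0=\lambda''\,b_0(z/\lambda^2)-\frac{\lambda'^2}{4\lambda}+O(t^{n+3\delta-}+t^{n-2-}z),
\end{equation}
where $b_0(y)=\frac{(1+y)^2}{4y^2}\int_0^y\frac{s\,ds}{(1+s)^2}\lesssim\log(2+y)$.

\textbf{Step 2:} \emph{Linearization.} Let $f\in f_0+\cW^{n+2\delta}$ and $\sigma\ge n+2\delta$. Let $w\in\cW^\sigma$ have trace $\mu=w(\cdot,0)$. Denote by $\dot A$ and $\dot D$ the derivatives of $A$ and $D$ at $f$ in the direction $w$. With $\gamma=2\delta$, we have
\begin{align*}
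D&\in R+R\cS^{\gamma},&A&\in8\lambda^2\partial_zf_0+2\lambda\lambda'^2+R\cS^{n+\gamma},\\
\dot D&\in2\lambda\mu+R\cS^{\sigma-n+\gamma},&\dot A&\in8\lambda^2w_z+16\lambda\mu\,\partial_zf_0+2\lambda'^2\mu+4\lambda\lambda'\mu'+R\cS^{\sigma+\gamma}.
\end{align*}
To see this, split each of $f,f_t,w,w_t$ into its trace and a multiple of $z$, and expand $D-z$, $A$, $\dot D$, $\dot A$. Let $d=0$, $n$, $\sigma-n$, $\sigma$ in the four cases respectively. A term with a factor $z$ lies in $z\cS^{d+2n+2}\subset R\cS^{d+2}$. Every other term lies in $\lambda^2\cS^d\subset R\cS^d$, and gains $2\delta$ degrees if it contains a factor coming from $f-f_0$.

In particular, for $f=f_0$ we may take $\gamma=2$. Then \eqref{F} and \eqref{Pf0} give
\begin{equation}\label{start}
F(f_0)\in\cS^{n+3\delta}.
\end{equation}
In general the four expansions hold uniformly on the segment from $f$ to $f+w$. Integrating $\dot A/D-A\dot D/D^2$ along this segment yields
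\begin{equation}\label{lin}
F(f+w)-F(f)\in\cP w-\frac{\lambda^2}{R}\mathcal B\mu+\cS^{\sigma+2\delta},
\end{equation}
where
\[
\mathcal B\mu=\frac{16\mu}{\lambda}\,\frac zR\,\partial_zf_0+\frac{4\lambda'\mu'}{\lambda}+\frac{2\lambda'^2\mu}{\lambda^2}\Big(1-\frac{2\lambda^2}{R}\Big)\in\cS^\sigma .
\]
By \eqref{f0z}, \eqref{avg} and Lemma \ref{calc}(i), there are absolute constants $c_1,c_2$ such that
\begin{equation}\label{avB}
\tfrac14\av{\mathcal B\mu}\in p_0t^{-2}\mu+p_1t^{-1}\mu'+\cS_0^{\sigma+3\delta},\qquad
p_1=\frac{t\lambda'}{\lambda},\quad p_0=c_1\frac{t^2\lambda''}{\lambda}+c_2p_1^2 .
\end{equation}
By \eqref{lam}, $p_0$ and $p_1$ satisfy the hypothesis of Lemma \ref{law}(ii).

\textbf{Step 3:} \emph{Gain of $t^\delta$.} Let $f$ and $\sigma$ be as in Step 2, and suppose that $F(f)\in\cS^{\sigma+\delta}$. Write $\equiv$ for equality modulo $\cS^{\sigma+2\delta}$. Proposition \ref{linear}(ii) gives $w^{(1)}\in z\cS^{\sigma+\delta}$ and $q\in\cS_0^{\sigma+\delta}$ with
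\[
F(f)+\cP w^{(1)}\equiv\frac{\lambda^2}{R}q .
\]
By Lemma \ref{law}(ii), choose $\mu\in\cG^\sigma$ with $\cM_\sigma\mu=p_0t^{-2}\mu+p_1t^{-1}\mu'-q/4$. Let $w^{(2)}\in\mu+z\cS^\sigma$ be given by Proposition \ref{linear}(i). Let $w^{(3)}\in z\cS^\sigma$ be given by Lemma \ref{inner} for $h=-\mathcal B\mu$. The sum $w\in\cW^\sigma$ of these three corrections has trace $\mu$. By \eqref{lin} and \eqref{avB},
\[
F(f+w)\equiv\frac{\lambda^2}{R}\big(q+4\cM_\sigma\mu-\av{\mathcal B\mu}\big)\equiv0 .
\]

\textbf{Step 4:} \emph{Conclusion.} Put $\sigma_k=n+(k+2)\delta$. Starting from \eqref{start}, Step 3 produces $f_k$ with $F(f_k)\in\cS^{\sigma_k+\delta}$ and $f_{k+1}-f_k\in\cW^{\sigma_k}$. Lemma \ref{calc}(iii) gives $f$ with $f-f_k\in\cW^{\sigma_k}$ for all $k\ge0$. By \eqref{lin}, $F(f)\in\cS^{\sigma_k}$ for all $k$.

Since $f-f_0\in\cW^{n+2\delta}$, the first part of \eqref{sharp} holds. The second part follows from \eqref{f0z} and \eqref{lam}, because
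\[
z/t^2\lesssim(z/t^2)^{1/4}\lesssim t^{1/2}(R/\lambda^2)^{1/4}.\qedhere
\]
\end{proof}

\section{The solution inside the light cone}

\subsection{Localization of the approximate profile}
Let $f$ be given by Proposition \ref{profile}. For small $t$ and all $r$, define
\[
\lambda_*(t)=f(t,0),\qquad\tilde f=\chi(r/t)f,\qquad U=\pi-2\arctan(\tilde f/r).
\]
By \eqref{lam} and \eqref{sharp}, we have $\lambda_*=\lambda(1+O(t^\delta))$ and $|\lambda_*^{(k)}|\lesssim t^{-k}\lambda_*$. The function $U$ is smooth, since it equals $2\arctan(r/f)$ near the axis. It equals $\pi$ for $r\ge2t$. As $f\in\cW^n$,
\[
|\tilde f-\lambda_*|\lesssim t^{n-}\min(z,t^2),\qquad|\tilde f_t|+t|\tilde f_z|\lesssim t^{n+1-}\mathbf 1_{r\le2t}.
\]
In particular $|\tilde f-\lambda_*|\le r/2$ for small $t$. So $z+c^2$ is comparable to $R$ for every $c$ between $\tilde f$ and $\lambda_*$. The mean value theorem and \eqref{trig} now give
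\[
\frac{|U-Q_{\lambda_*}|}{r}+|\partial_r(U-Q_{\lambda_*})|\lesssim t^{n-}\min\Big(1,\frac{t^2}{r^2}\Big),\qquad|U_t|\lesssim t^{n+1-}\frac rR\mathbf 1_{r\le2t}.
\]
Therefore
\begin{equation}\label{close}
\|(U-Q_{\lambda_*},U_t)(t)\|_{\cH}\lesssim t^{\ell-1-}.
\end{equation}

\subsection{Equation for the error}
For a radial function $v$ on $\bR^{1+4}$, the addition formula for the sine gives
\[
\cN(U+rv)=\cN(U)+r\big(\Box v-Vv-NL(v)\big),
\]
where
\[
V=\frac{2\sin^2U}{r^2}=\frac{8\tilde f^2}{(z+\tilde f^2)^2},\qquad
NL(v)=\frac{\sin2U}{r}\,\frac{\sin^2(rv)}{r^2}+\cos2U\,\frac{2rv-\sin(2rv)}{2r^3}.
\]
Set $\Psi=2\chi(r/t)F(f)/(z+f^2)$. Then $\cN(U)=-r\Psi$ for $r\le t$. Hence $U+rv$ solves \eqref{WM} in the cone $r\le t$ provided that
\begin{equation}\label{veq}
\Box v=Vv+NL(v)+\Psi .
\end{equation}
We record three facts about this equation.

\emph{The source.} Since $R\ge\lambda^2\ge t^{2\ell+1}$ for small $t$, Proposition \ref{profile} gives
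\begin{equation}\label{flat}
\|\Psi(t)\|_{H^k}\lesssim_{k,N}t^N\qquad\text{for all }k,N .
\end{equation}

\emph{The potential.} Let $V_*=8\lambda_*^2/(z+\lambda_*^2)^2$. Then
\begin{equation}\label{pot}
|V-V_*|\lesssim|\tilde f^2-\lambda_*^2|/R^2\lesssim t^{-2}.
\end{equation}
Indeed, for $r\le t$, \eqref{sharp} gives $|f^2-\lambda_*^2|\lesssim\lambda^2t^{-2}z(R/\lambda^2)^{1/2}\le t^{-2}R^2$. For $r\ge t$, the middle expression in \eqref{pot} is $O(t^{2\ell-4-})$.

\emph{The nonlinearity.} We have $r^{-1}\sin2U=4\tilde f(\tilde f^2-z)/(z+\tilde f^2)^2=O(1/\lambda)$ and $\cos2U=1-zV$. These coefficients and $V$ are smooth in $x$. On $|x|\le2t$, each of their derivatives is bounded by a power of $1/t$. The other factors in $NL$ are entire functions of $(z,v)$ that vanish at $v=0$. Thus, if $v$ is supported in $|x|\le2t$ and $\|v\|_{L^\infty}\le\lambda$, then
\begin{equation}\label{NL}
|NL(v)|\lesssim|v|,\qquad\|Vv+NL(v)\|_{H^k}\lesssim_kt^{-C_k}\|v\|_{H^k},
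\end{equation}
where the second bound is Moser's estimate.

\subsection{Energy estimate}
Write $X_k(t)=\|(v,v_t)(t)\|_{H^{k+1}\times H^k(\bR^4)}$.

\begin{lemma}[Polynomial growth]\label{energy}
Let $v$ be smooth and compactly supported in $x$, with zero data at a small time $\tau>0$. Suppose that $|\Box v-V_*v|\le C_0t^{-2}|v|+|\Psi|$. Then, for small $t\ge\tau$,
\[
X_0(t)\lesssim\frac1{\lambda(t)}\int_\tau^t\Big(\frac ts\Big)^{C}\|\Psi(s)\|_{L^2}\,ds,
\]
with constants independent of $\tau$ and $v$.
\end{lemma}

\begin{proof}
The function $\phi=(z+\lambda_*^2)^{-1}$ satisfies
\[
-\Delta\phi=V_*\phi,\qquad|\phi_t|\lesssim\phi/t,\qquad|\phi_{tt}|\lesssim\phi/t^2,\qquad|\nabla\phi|\le\phi/\lambda_* .
\]
Write $v=\phi w$. Then
\[
\partial_t(\phi^2w_t)-\operatorname{div}(\phi^2\nabla w)=\phi h,\qquad h=\Box v-V_*v-\phi_{tt}w,
\]
and $|h|\lesssim t^{-2}\phi|w|+|\Psi|$. For $\mathcal E^2=\int_{\bR^4}\phi^2(w_t^2+|\nabla w|^2+t^{-2}w^2)$, we compute
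\begin{align*}
\frac12\frac d{dt}\mathcal E^2&=\int\phi hw_t+\int\phi\phi_t\big(|\nabla w|^2-w_t^2+t^{-2}w^2\big)+\int\phi^2\big(t^{-2}ww_t-t^{-3}w^2\big)\\
&\lesssim t^{-1}\mathcal E^2+\|\Psi\|_{L^2}\,\mathcal E .
\end{align*}
Since $X_0\lesssim\mathcal E/\lambda$, the claim follows from Gronwall's inequality.
\end{proof}

\begin{proposition}[Existence of the remainder]\label{exact}
For some $t_1>0$, equation \eqref{veq} has a smooth radial solution on $(0,t_1]\times\bR^4$ that is supported in $|x|\le2t$ and satisfies $X_k(t)\lesssim_{k,N}t^N$ for all $k,N$.
\end{proposition}

\begin{proof}
Let $v_\tau$ solve \eqref{veq} for $t\ge\tau$ with zero data at $\tau$. By finite speed of propagation it is supported in $|x|\le2t$. Consider an interval $[\tau,t']\subset(0,t_1]$ on which
\begin{equation}\label{boot}
\|v_\tau(t)\|_{L^\infty}\le\lambda(t).
\end{equation}
By \eqref{pot} and \eqref{NL}, Lemma \ref{energy} applies there. With \eqref{flat}, it gives $X_0\lesssim_Nt^N$ for every $N$. For $k\ge1$, the standard energy inequality and \eqref{NL} give
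\[
X_k(t)\lesssim_k\int_\tau^t\big(s^{-C_k}X_{k-1}(s)+\|\Psi(s)\|_{H^k}\big)\,ds .
\]
By induction, $X_k\lesssim_{k,N}t^N$ for all $k,N$, with constants independent of $\tau$, $t'$ and $t_1$.

In particular $\|v_\tau\|_{L^\infty}\lesssim X_2\lesssim t^{\ell+1}$. If $t_1$ is small, this improves \eqref{boot} by a factor of two. So $v_\tau$ exists on $[\tau,t_1]$ and satisfies all these bounds there. The equation controls the higher time derivatives. By Arzel\`a--Ascoli, $v_\tau$ converges in $C^\infty_{\mathrm{loc}}$ along a sequence $\tau\to0$, and the limit is the required solution.
\end{proof}

\section{Proof of the main theorem}

Let $v$ be given by Proposition \ref{exact}, and put $\tilde u=U+rv$. Hardy's inequality on $\bR^4$ gives $\|(rv,rv_t)\|_{\cH}\lesssim X_0$. Together with \eqref{close}, this shows that
\begin{equation}\label{close2}
\|(\tilde u-Q_{\lambda_*},\tilde u_t)(t)\|_{\cH}\to0\quad\text{as }t\to0 .
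\end{equation}
Fix $t_2\le t_1$ at which this norm is less than $\varepsilon_0$. Let $u$ solve \eqref{WM} for $t\le t_2$, with the same data as $\tilde u$ at $t_2$. We will use the elementary inequality
\begin{equation}\label{osc}
\Big|\int_{u(a)}^{u(b)}|\sin\vartheta|\,d\vartheta\Big|\le\int_a^b|u_r\sin u|\,dr\le\frac{E(u;a,b)}{2\pi}.
\end{equation}

\textbf{Step 1:} \emph{The solution is smooth on $(0,t_2]$ and blows up at $0$.} The function $(u-U)/r$ solves \eqref{veq} with $\Psi$ replaced by $-\cN(U)/r$. This source is smooth, compactly supported in $x$, and equal to $\Psi$ for $r\le t$. By finite speed of propagation, as long as $u$ exists,
\[
u=\tilde u\quad\text{for }r\le t,\qquad u=\pi\quad\text{for }r\ge3t_2 .
\]
Conservation of energy and \eqref{osc} show that $u$ is bounded. Hence $|u-U|/r\lesssim1/t$ for $r\ge t$, while $(u-U)/r=v$ for $r\le t$. By the continuation criterion in Remark \ref{tools}, $u$ is smooth on $(0,t_2]$. It blows up at $t=0$, because $u_r(t,0)=2/\lambda_*(t)+v(t,0)\to\infty$.

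\textbf{Step 2:} \emph{Convergence away from the origin.} Let $\rho>0$ and $\zeta=1-\chi(2r/\rho)$. The function $\zeta(u-\pi)$ solves the linear wave equation on $\bR^{1+2}$ with source
\[
-\zeta\,\frac{\sin2u}{2r^2}-2\zeta'u_r-(\Delta_{\bR^2}\zeta)(u-\pi),
\]
which is bounded in $L^2(\bR^2)$ uniformly in $t$. By Duhamel's formula, $(u-\pi,u_t)$ converges in $\cH(r\ge\rho)$ as $t\to0$. As $\rho$ is arbitrary, $(u,u_t)$ has a limit $u^\circ$ on $r>0$. This limit has finite energy by monotone convergence.

\textbf{Step 3:} \emph{No concentration outside the cone.} Let $0<\tau<t<t+\epsilon<\rho$. The energy flux of \eqref{WM} is bounded by the energy density, so
\[
E(u(t);t+\epsilon,\rho)\le E(u(\tau);\epsilon,2\rho).
\]
Letting $\tau\to0$ and then $\epsilon\to0$, we obtain $E(u(t);t,\rho)\le E(u^\circ;0,2\rho)$. The right side tends to $0$ with $\rho$.

Moreover $u(t,t)=\tilde u(t,t)\to\pi$. By \eqref{osc}, $|u-\pi|\le1$ on $t\le r\le\rho$ when $\rho$ and $t$ are small. There we have $|u-\pi|\lesssim|\sin u|$, and so
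\[
\|(u-\pi,u_t)(t)\|_{\cH(t\le r\le\rho)}^2\lesssim E(u^\circ;0,2\rho).
\]
We also have $\|(Q_{\lambda_*}-\pi,0)\|_{\cH(r\ge t)}\lesssim\lambda/t\to0$, and \eqref{close2} covers the region $r\le t$. Therefore
\[
\lim_{\rho\to0}\limsup_{t\to0}\|(u-Q_{\lambda_*},u_t)(t)\|_{\cH(r\le\rho)}=0 .
\]
Combined with Step 2, this shows that $(u-Q_{\lambda_*},u_t)(t)$ is Cauchy in $\cH$ as $t\to0$.

\textbf{Step 4:} \emph{Conclusion.} Let $a=\lambda_*(t_2)$ and $T=t_2/a$. The function $(t,r)\mapsto u(a(T-t),ar)$ is a smooth solution of \eqref{WM} on $[0,T)$ that blows up at $T$. The $\cH$ norm is scale invariant, so its data lie within $\varepsilon_0$ of $(Q,0)$. By Step 3, it satisfies \eqref{conv} with the scale $a^{-1}\lambda_*(a(T-t))$. By \eqref{lam}, this scale satisfies \eqref{rate} with $c=a^{\ell-1}/(\ell(\ell-1))$. This proves Theorem \ref{main}. \qed

\appendix
\section{Interpolation and summation}\label{app}

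\begin{proof}[Proof of Lemma \ref{calc}]
(i) Suppose that $h\in\cS^a$. Given $(t,z)\in\Omega$ with $t$ small, choose an interval $J\subset[0,4t^2)$ of length $R(t,z)/4$ that contains $z$. On $[t,2t]\times J$, the function $R$ is comparable to $R(t,z)$. Rescale this rectangle to the unit square. The rescaled function has $C^0$ norm $O(t^{\sigma-})$, and $C^N$ norm $O(t^{a-})$ for every $N$. Now use
\[
\|\cdot\|_{C^k}\lesssim\|\cdot\|_{C^0}^{1-k/N}\|\cdot\|_{C^N}^{k/N}
\]
with $N$ arbitrarily large.

(ii) Suppose that $a^{(j)}=O(t^{\sigma-j-})$ with $j\ge1$. Integration gives $a^{(j-1)}-c=O(t^{\sigma-j+1-})$, where $c=a^{(j-1)}(0+)$ if $\sigma-j>-1$ and $c=0$ otherwise. Subtract $ct^{j-1}/(j-1)!$ from $a$, and repeat with $j-1$ in place of $j$.

(iii) This is Borel's argument. Write $w_k=\mu_k+z\psi_k$, and choose $\tau_k\downarrow0$ so fast that, for $i+j\le k$,
\[
\big|(t\partial_t)^j\big(\chi(t/\tau_k)t^{-2}\mu_k\big)\big|+R^i\big|(t\partial_t)^j\partial_z^i\big(\chi(t/\tau_k)\psi_k\big)\big|\le2^{-k}t^{\sigma_k-1}.
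\]
The sum $w=\sum_k\chi(t/\tau_k)w_k$ is locally finite. For any given degree and number of derivatives, a far enough tail of the sum satisfies the required bound. Each of the finitely many other terms equals $w_k$ for small $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} M.~J. Colbrook, \emph{Harmonic spheres and singularities of critical wave maps}, arXiv:2612.25611.

\bibitem{DPW} J.~D\'avila, M.~del Pino and J.~Wei, \emph{Singularity formation for the two-dimensional harmonic map flow into $S^2$}, Invent. Math. 219 (2020).

\bibitem{DKMM} T.~Duyckaerts, C.~Kenig, Y.~Martel and F.~Merle, \emph{Soliton resolution for critical co-rotational wave maps and radial cubic wave equation}, Comm. Math. Phys. 391 (2022).

\bibitem{E} L.~C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

\bibitem{H} L.~H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

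\bibitem{JL} J.~Jendrej and A.~Lawrie, \emph{Soliton resolution for energy-critical wave maps in the equivariant case}, J. Amer. Math. Soc. 38 (2025).

\bibitem{JLR} J.~Jendrej, A.~Lawrie and C.~Rodriguez, \emph{Dynamics of bubbling wave maps with prescribed radiation}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{JXYZ} J.~Jendrej, J.~Xu, X.~Yuan and L.~Zhao, \emph{Quantized slow blowup dynamics for the energy-critical Schr\"odinger map flow}, arXiv:2610.20313.

\bibitem{J} U.~Jeong, \emph{Quantized slow blow-up dynamics for the energy-critical corotational wave map problem}, Anal. PDE 18 (2025), 2415--2480; arXiv:2312.16452.

\bibitem{JK} U.~Jeong and T.~Kim, \emph{Quantized blow-up dynamics for Calogero--Moser derivative nonlinear Schr\"odinger equation}, arXiv:2412.12518.

\bibitem{Ka} I.~Kadar, \emph{Smooth finite time singularity formation without quantization}, arXiv:2603.14985.

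\bibitem{K} K.~Kim, \emph{Sharp universal rate for stable blow-up of corotational wave maps}, Comm. Math. Phys. 402 (2023).

\bibitem{TK} T.~Kim, \emph{Smooth radial quantized Type II blow-up for the three-dimensional energy-critical nonlinear Schr\"odinger equation}, arXiv:2610.26127.

\bibitem{KST} J.~Krieger, W.~Schlag and D.~Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. 171 (2008).

\bibitem{Li} J.-M. Linhart, \emph{Numerical investigations of singularity formation in non-linear wave equations in the adiabatic limit}, Ph.D. thesis, University of Texas at Austin, 1999; arXiv:math-ph/0105048.

\bibitem{LS} J.-M. Linhart and L.~Sadun, \emph{Fast and slow blowup in the $S^2$ $\sigma$-model and the $(4+1)$-dimensional Yang--Mills model}, Nonlinearity 15 (2002).

\bibitem{M} F.~Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990).

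\bibitem{P} M.~Pillai, \emph{Infinite time blow-up solutions to the energy critical wave maps equation}, Mem. Amer. Math. Soc. 284 (2023).

\bibitem{RR} P.~Rapha\"el and I.~Rodnianski, \emph{Stable blow up dynamics for the critical co-rotational wave maps and equivariant Yang--Mills problems}, Publ. Math. Inst. Hautes \'Etudes Sci. 115 (2012), 1--122.

\bibitem{RSc} P.~Rapha\"el and R.~Schweyer, \emph{Quantized slow blow-up dynamics for the corotational energy-critical harmonic heat flow}, Anal. PDE 7 (2014), 1713--1805.

\bibitem{RSt} I.~Rodnianski and J.~Sterbenz, \emph{On the formation of singularities in the critical $O(3)$ $\sigma$-model}, Ann. of Math. 172 (2010).

\bibitem{St} M.~Struwe, \emph{Equivariant wave maps in two space dimensions}, Comm. Pure Appl. Math. 56 (2003).

\end{thebibliography}

\end{document}
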